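# Local upper bounds as fixed points: a short proof of the redundancy-avoidance theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klamroth, Lacour and Vanderpooten determined which projections of a new point become local upper bounds of the search region in multi-objective optimization. We prove their theorem, with ties allowed, directly from the definitions. Local upper bounds are the fixed points of an explicit order-reversing map, and evaluating that map once gives both directions of the theorem. The same method gives the full update rule and an elementary proof that $n$ points in dimension $p$ have $O(n^{\lfloor p/2\rfloor})$ local upper bounds. No outside result is used.

## 1. The theorem

For vectors, $x\le y$ means $x_i\le y_i$ for all $i$, and $x<y$ means $x_i<y_i$ for all $i$. We write $x_{-k}$ for $x$ with coordinate $k$ deleted, and $(t,x_{-k})$ for $x$ with coordinate $k$ replaced by $t$.

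Fix reals $m<M$, and put $Z=(m,M)^p$ and $Q=(m,M]^p$. The *search region* of a finite set $N\subset Z$ and the *search zone* of a point $u$ are

$$S(N)=\{y\in Z:\text{ no } z\in N \text{ has } z\le y\},\qquad C(u)=\{y\in Z: y<u\}.$$

An *upper bound set* $U(N)$ is a finite antichain in $Q$ such that

$$S(N)=\bigcup_{u\in U(N)}C(u).$$

Its elements are the *local upper bounds*.

This is Definition 2.3 of [1], which allows $u\in[m,M]^p$ and requires that no zone contain another. That requirement excludes points with a coordinate $m$, whose zones are empty, and on $Q$ inclusion of zones is the order $\le$.

An upper bound set exists: expand $S(N)=\bigcap_{z\in N}\bigcup_k\{y\in Z:y_k<z_k\}$ into a union of zones and keep the maximal ones. Uniqueness follows from the Lemma below.

As in [1], let $\hat N$ be $N$ together with *dummy points* $d^1,\dots,d^p$, where $d^k$ has coordinate $k$ equal to $M$ and all others equal to $m$. The *defining points* of $u\in U(N)$ for coordinate $k$ are

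$$Z^k(u)=\{z\in\hat N: z_k=u_k,\ z_{-k}<u_{-k}\}.$$

**Theorem 1** ([1, Theorem 4.4]). *Let $p\ge2$, let $N\subset Z$ be finite, and let $a\in Z$ and $u\in U(N)$ satisfy $a<u$. Then, for every $j$,*

$$(a_j,u_{-j})\in U(N\cup\{a\})\iff a_j>\max_{k\ne j}\ \min\{z_j:z\in Z^k(u)\}.$$

The statement in [1] also assumes that $N$ is an antichain and that $a$ is nondominated with respect to $N$. Our proof uses neither assumption. In general position each $Z^k(u)$ is a singleton, and Theorem 1 becomes [1, Theorem 4.3].

## 2. Previous proofs and what is new

Numbering in [1] and [2] refers to the arXiv versions.

**The proof of Klamroth, Lacour and Vanderpooten [1].** It first identifies local upper bounds with the maximal points that are not strictly dominated (Proposition 2.6). It then justifies and analyses a generate-and-filter algorithm (Propositions 3.1 and 3.2) and shows that defining points exist (Proposition 4.1). Each direction of the theorem is then proved by contradiction.

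**The proof of Gao and Zhu [2].** In 2008 they proved the same max–min criterion for the irreducible components of a monomial ideal, which is the integer form of the problem. Theirs is the simplest complete proof I know. It identifies components with maximal standard monomials (Lemmas 1 and 2) and shows that defining monomials exist (Lemma 8). Lemma 10 then treats the two directions separately. One direction checks that the candidate is standard and then that it is maximal. The other traces the witnesses of maximality back to the old component.

**Related characterizations.** It is known that a point is a local upper bound exactly when its zone contains no point of $N$ and each coordinate has a defining point. Joswig and Loho [4] obtain this, in tropical form, from Allamigeon, Gaubert and Katz [3, Theorem 3]; see also [5]. The recent paper [6, Section 5] also argues its update step through defining points.

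**What is new.** The contribution is the proof. We express membership in $U(N)$ as one equation $x=h(x)$, where each coordinate of $h$ is the value of a classical epsilon-constraint problem [13]. This equation is equivalent to the characterization just mentioned, and we prove it from scratch. Working with the equation removes three parts of the earlier arguments.

- Defining points need no existence proof, because they are the optimal solutions of a finite minimization problem.
- The candidate is not tested separately for emptiness and maximality, and it is not compared with other candidates.
- The theorem is not split into two directions.

What remains is the following observation.

> $(\ast)$ Adding a constraint to a finite minimization problem leaves its value unchanged if and only if some optimal solution satisfies that constraint.

Section 3 is the entire proof of Theorem 1. Sections 4 and 5 are further applications.

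## 3. Proof of Theorem 1

For $x\in Q$ and each $k$, consider the problem

$$P_k(x):\qquad h_k(x)=\min\{z_k: z\in\hat N,\ z_{-k}<x_{-k}\}.$$

The dummy $d^k$ is feasible and no other dummy is, so $h=(h_1,\dots,h_p)$ maps $Q$ to $Q$. Clearly $h$ reverses order, and $h_k(x)$ does not depend on $x_k$.

**Lemma.** $U(N)=\{x\in Q:h(x)=x\}$.

*Proof.* Let $x\in Q$ and $y=x-(\varepsilon,\dots,\varepsilon)$, with $\varepsilon>0$ small. By finiteness, we have $y<u\iff x\le u$ for all $u\in U(N)$, and $z\le y\iff z<x$ for all $z\in N$. So the identity $\bigcup C(u)=S(N)$, tested at $y$, gives for each $k$

$$x\le u\text{ for some }u\in U(N)\iff\text{no }z\in N\text{ has }z<x\iff x_k\le h_k(x).\tag{1}$$

If $x\in U(N)$, applying (1) to $x$ and to $(h_k(x),x_{-k})$ gives $x\le(h_k(x),x_{-k})\le u$ for some $u\in U(N)$. Since $U(N)$ is an antichain, $x_k=h_k(x)$.

Conversely, if $h(x)=x$, then (1) gives some $u\in U(N)$ with $x\le u$, and $u=h(u)\le h(x)=x$. ∎

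Thus for $u\in U(N)$, the problem $P_k(u)$ has value $u_k$, and its set of optimal solutions is $Z^k(u)$.

*Proof of Theorem 1.* Let $v=(a_j,u_{-j})$, and let $h'$ be the map associated with $N\cup\{a\}$. Since $a_{-j}<v_{-j}$ and $a_j=v_j$, the new point $a$ is feasible in the $j$th problem at $v$ and in no other. Hence

$$
\begin{aligned}
h'_j(v)&=\min\{h_j(u),a_j\}=a_j=v_j,\\
h'_k(v)&=\min\{z_k:z\in\hat N,\ z_{-k}<u_{-k},\ z_j<a_j\}\qquad(k\ne j).
\end{aligned}\tag{2}
$$

The second line is $P_k(u)$ with the added constraint $z_j<a_j$. By $(\ast)$, its value is $u_k=v_k$ if and only if $\min\{z_j:z\in Z^k(u)\}<a_j$. So $h'(v)=v$ if and only if this inequality holds for every $k\ne j$. By the Lemma, this is the theorem. ∎

## 4. The full update rule

Algorithm 5 of [1] also needs the fact that no other new local upper bounds arise. The map $h$ supplies this: it sends each new local upper bound to the old one that produced it.

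**Proposition 2.** *Let $a\in Z$. The set $U(N\cup\{a\})$ consists of the points $u\in U(N)$ with $a\not<u$, together with the projections $(a_j,u_{-j})$ accepted by Theorem 1. Each accepted projection arises from exactly one pair $(u,j)$.*

*Proof.* We have $h'_k(x)=h_k(x)$ unless

$$a_{-k}<x_{-k}\quad\text{and}\quad a_k<h_k(x),\tag{3}$$

in which case $h'_k(x)=a_k$. For $x=u\in U(N)$, condition (3) reads $a<u$. So $u$ remains a fixed point exactly when $a\not<u$.

Now suppose $h'(v)=v\ne h(v)$. Then (3) holds at $x=v$ for some index $j$, and $v_j=a_j$. This equality rules out (3) for every other index. Hence $u:=h(v)$ satisfies $a<u$ and $v=(a_j,u_{-j})$.

We have $u_j=h_j(v)=h_j(u)$. The first condition in (1) does not depend on $k$, so $u\le h(u)$. Since $v\le u$, also $h(u)\le h(v)=u$. Thus $u\in U(N)$, and Theorem 1 accepts $(u,j)$.

Finally, for any pair $(u,j)$ producing $v$, the index $j$ is the only one at which $v$ and $a$ agree, and $u=(h_j(v),v_{-j})$. ∎

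The defining sets of an accepted projection are the sets of optimal solutions in (2). They are $\{a\}$ for coordinate $j$, and $\{z\in Z^k(u):z_j<a_j\}$ for $k\ne j$. For a surviving $u$, the set $Z^k(u)$ gains $a$ exactly when $a_k=u_k$ and $a_{-k}<u_{-k}$, by definition. These are the updates made by Algorithm 5 of [1], so that algorithm is correct.

## 5. The number of local upper bounds

The complexity results of [1] use the bound $|U(N)|=O(|N|^{\lfloor p/2\rfloor})$ for fixed $p$. It is quoted there from Kaplan, Rubin, Sharir and Verbin [7], who build on the analysis of unions of cubes in [8]. It can also be derived from the upper bound theorem for polytopes [4, 9]; see also [10] for the monomial ideal version. For $p=3$, Dächert and Klamroth [11] proved the sharp bound $2|N|+1$.

The order of growth is therefore known. We show that it too follows from the Lemma and $(\ast)$.

**Theorem 3.** *If $N\subset Z$ has $n$ points, then*

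$$|U(N)|\le 1+\sum_{r=1}^{\lfloor p/2\rfloor}(p-1)(p-3)\cdots(p-2r+1)\binom nr .$$

For $p=2$ and $p=3$ this gives the sharp bounds $n+1$ and $2n+1$.

*Proof.* Let $f_p(n)$ be the largest number of local upper bounds of at most $n$ points in dimension $p$. It is finite, since each $h_k$ takes at most $n+1$ values. For $p=1$ the map $h$ is constant, so $f_1=1$. Put $f_0=1$. We claim that, for $p\ge2$,

$$f_p(n)\le1+(p-1)\sum_{i=0}^{n-1}f_{p-2}(i).\tag{4}$$

The theorem then follows by induction on $p$, using $\sum_{i=0}^{n-1}\binom ir=\binom n{r+1}$.

Let $u\in U(N)$. Since $u_1=h_1(u)$, the point $u$ is determined by $u_{-1}$. For each $l\ne1$ choose $z^l\in Z^l(u)$. Let $z=z^k$ be one of these points with the largest first coordinate.

If $z_1=m$, then every $z^l$ is a dummy and $u_{-1}=(M,\dots,M)$. This accounts for at most one $u$.

Otherwise $z\in N$, and we give $u$ the label $(k,z)$. The label determines $u_k=z_k$. So $u$ is determined by its label and by its restriction $u_I$ to $I=\{1,\dots,p\}\setminus\{1,k\}$.

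Suppose $I\ne\emptyset$. We show that $u_I$ is a local upper bound of the $(p-2)$-dimensional set

$$N_{k,z}=\{y_I: y\in N,\ y_1\le z_1,\ y_k<z_k\}.$$

Let $l\in I$. Because $z_k=u_k$ and $z_1<u_1$, the problem for coordinate $l$ of $N_{k,z}$ at $u_I$ is $P_l(u)$ with the added constraint $y_1\le z_1$. The optimal solution $z^l$ satisfies this constraint, by the choice of $z$. By $(\ast)$ the value is still $u_l$, so the Lemma gives $u_I\in U(N_{k,z})$.

Hence at most $f_{p-2}(|N_{k,z}|)$ points carry the label $(k,z)$, and this also holds when $I=\emptyset$. For each of the $p-1$ values of $k$, list $N$ in nondecreasing order of coordinate $k$. If $z$ is in position $i+1$, then $|N_{k,z}|\le i$. Summing over labels gives (4). ∎

The generic enumeration method of [1, Algorithm 1] makes one solver call for each nondominated point and one for each final local upper bound. With $n$ nondominated points, it therefore makes $O(n^{\lfloor p/2\rfloor})$ calls.

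**The exponent is sharp.** This is shown in [7]. For completeness we check it on the standard block construction, which also appears in [12]. Let $r=\lfloor p/2\rfloor$, $q\ge2$, $m=-1$ and $M=q+1$. For $1\le s\le r$ and $1\le t\le q$, take the point whose coordinates $2s-1,2s$ are $(t,q+1-t)$ and whose other coordinates are $0$. These $rq$ points form an antichain.

Given $t_1,\dots,t_r\in\{1,\dots,q-1\}$, put $(u_{2s-1},u_{2s})=(t_s+1,q+1-t_s)$, and put $u_p=M$ if $p$ is odd. Apart from dummies:

- the feasible points of $P_{2s-1}(u)$ are those of block $s$ with $t>t_s$;
- the feasible points of $P_{2s}(u)$ are those of block $s$ with $t\le t_s$;
- if $p$ is odd, $P_p(u)$ has no feasible point.

Thus $h(u)=u$, which gives $(q-1)^r$ local upper bounds.
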